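\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\bA}{\mathbf A}
\newcommand{\bE}{\mathbf E}
\newcommand{\Sat}{\mathcal A^{\mathrm{Sat}}}
\newcommand{\irr}{\mathrm{irr}}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{The natural basis for Hodge integrals and multiplicative classes}
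\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eynard and Lewa\'nski conjectured, and Eynard and Mitsios proved, that the generating polynomial of the genus $g$ intersection numbers of $\psi$-classes has at most $g$ factors $e_i$, $i>1$, in each term of its expansion in elementary symmetric polynomials. We prove that this bound survives multiplication by any family of classes that factorises at separating nodes. It therefore holds for all Hodge integrals. It also holds for cycles of every dimension, after push-forward by the Torelli map. The proof is geometric and gives a formula for all terms with exactly $g$ factors, which shows that the bound is attained for every $\lambda_i$ with $i<g$. Finally, we determine which semisimple cohomological field theories, and which divisor classes on $\oM_g$, satisfy the bound.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

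Correlators of physical models, coefficients of tau-functions and integrals over moduli spaces of curves often turn out to be the same numbers. On the geometric side they have the form
\[
\int_{\oM_{g,n}}\Omega_{g,n}\,\psi_1^{d_1}\cdots\psi_n^{d_n},\qquad \Omega_{g,n}\in H^*(\oM_{g,n}).
\]
The choice $\Omega_{g,n}=1$ gives the numbers $\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g$ of the Witten--Kontsevich theorem \cite{W91,K92}. Other choices give Hurwitz numbers, Weil--Petersson volumes and Gromov--Witten invariants. This paper studies a vanishing property discovered for $\Omega_{g,n}=1$, and asks for which other classes it holds.

\subsection{The case of $\psi$-classes}
Consider the amplitudes
\[
A_{g,n}(x_1,\dots,x_n)=\int_{\oM_{g,n}}\frac{1}{\prod_{i=1}^n(1-x_i\psi_i)}.
\]
Like every symmetric polynomial, they can be written in terms of the elementary symmetric polynomials $e_1,\dots,e_n$.

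\begin{definition}
The \emph{length} $\ell(P)$ of a symmetric polynomial $P$ is its total degree in $e_2,\dots,e_n$, that is, the largest number of factors $e_i$ with $i>1$ in one of its terms. We set $\ell(0)=0$.
\end{definition}

The classical formulae
\[
A_{0,n}=e_1^{n-3},\qquad A_{1,n}=\frac1{24}\Big(e_1^n-\sum_{k=2}^n(k-2)!\,e_ke_1^{n-k}\Big)
\]
have length at most $0$ and $1$. Eynard and Lewa\'nski \cite{EL23} conjectured that $\ell(A_{g,n})\le g$ always, and proved this for $g\le7$ and for $n\le3$. Eynard and Mitsios \cite{EM22} then proved the conjecture in full.

Two questions from \cite{EL23} are not addressed by that proof. The first asks for a geometric reason for the vanishing. The second, suggested there by examples involving $\lambda$-classes and monotone Hurwitz numbers, asks how far the bound extends to other classes.

\subsection{Results of the paper}
Let $R^*(\oM_{g,n})\subset H^*(\oM_{g,n},\Q)$ be the tautological ring, and let $K$ be any commutative $\Q$-algebra.

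\begin{definition}
A \emph{multiplicative functional} is a collection $\phi$ of $\mathfrak S_n$-invariant linear maps $R^*(\oM_{g,n})\to K$, for $n\geq1$ and $2g-2+n>0$, such that
\[
\phi\big(\xi_*(\alpha\otimes\beta)\big)=\phi(\alpha)\,\phi(\beta)
\]
for every gluing map $\xi\colon\oM_{g_1,n_1+1}\times\oM_{g_2,n_2+1}\to\oM_{g_1+g_2,n_1+n_2}$. Its amplitudes are
\[
A^\phi_{g,n}=\phi\Big(\prod_{i=1}^n(1-x_i\psi_i)^{-1}\Big)\in K[x_1,\dots,x_n].
\]
\end{definition}

The basic example is $\phi(\alpha)=\int\Omega_{g,n}\,\alpha$, where the $\Omega_{g,n}$ are symmetric classes with $\xi^*\Omega=\Omega\otimes\Omega$. This covers all cohomological field theories (CohFTs) of rank one. We require no unit, and no condition at non-separating nodes.

\begin{theorem}[Main theorem]\label{thm:main}
For every multiplicative functional $\phi$ and all $g,n$, we have $\ell(A^\phi_{g,n})\le g$.
\end{theorem}

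The proof also computes the terms with exactly $g$ factors. For $n\ge2$, put
\begin{equation}\label{eq:st}
x_1=\tfrac s2+t,\qquad x_2=\tfrac s2-t,\qquad N=\{3,\dots,n\},\qquad L^\phi_{g,n}=[t^{2g}]\,A^\phi_{g,n},
\end{equation}
where $[\,\cdot\,]$ extracts a coefficient. Write $x_I=(x_i)_{i\in I}$. By Lemma \ref{lem:sym}, $L^\phi_{g,n}$ is obtained from the terms with $g$ factors by the injective substitution $e_k\mapsto-e_{k-2}(x_N)$ for $k\ge2$. It therefore determines all of them.

For $h\ge0$ and $I\subset N$ with $(h,I)\ne(0,\emptyset)$, define
\[
\gamma_h(x_I)=\phi\big(\lambda_h\DR_h(1,-1,0,\dots,0)\,\Psi_I\big),\qquad \Psi_I=\prod_{i\in I}\frac1{1-x_i\psi_i}.
\]
Here $\DR_h$ is the double ramification cycle on $\oM_{h,2+|I|}$, and the markings in $I$ have weight $0$. Set $\gamma_0(x_\emptyset)=0$.

\begin{theorem}\label{thm:top}
For every multiplicative functional and $n\ge2$,
\[
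L^\phi_{g,n}=\frac1{2g+1}\sum_{k\ge1}\frac{s^{k-1}}{k!}\sum_{\substack{h_1+\dots+h_k=g\\ I_1\sqcup\dots\sqcup I_k=N}}\ \prod_{j=1}^k(2h_j+1)\,\gamma_{h_j}(x_{I_j}).
\]
The inner sum is over ordered decompositions, and the sets $I_j$ may be empty.
\end{theorem}

For pure $\psi$-classes this can be evaluated in closed form, in every genus.

\begin{theorem}\label{thm:psi}
Let $f(w)=\sum_{d\ge0}w^d/(2d+1)!!$. For $\Omega_{g,n}=1$, $g\ge1$ and $n\ge2$,
\[
L_{g,n}=\sum_{I\subset N}\frac{(2g-1+|I|)!}{4^g(2g+1)!}\,\big(s+e_1(x_I)\big)\,e_1^{\,n-3-|I|}\ [w^{g-1}]\,e^{sw/2}\prod_{i\in I}x_if(x_iw),
\]
where $e_1=s+x_3+\dots+x_n$.
\end{theorem}

\subsection{Applications of the main theorem}
Let $\Tor\colon\oM_{g,n}\to\Sat_g$ be the Torelli map to the Satake compactification of $\mathcal A_g$. Let $\delta_{\irr}$ be the class of the non-separating boundary divisor, and let $\kappa_j$ be the Arbarello--Cornalba classes on $\oM_{g,n}$.

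\begin{corollary}\label{cor:hodge}
Let $Q$ be any polynomial in the classes $\lambda_i$, $\kappa_j$ and $\delta_{\irr}$. Then
\[
\Tor_*\Big(\frac{Q}{\prod_i(1-x_i\psi_i)}\cap[\oM_{g,n}]\Big)\in H_*(\Sat_g,\Q)[x_1,\dots,x_n]
\]
has length at most $g$. In particular, $\int_{\oM_{g,n}}Q/\prod_i(1-x_i\psi_i)$ has length at most $g$.
\end{corollary}

The bound is optimal for every Hodge class other than $\lambda_g$, whose amplitudes are known to have length $0$ (see \cite[Section 7]{EL23}).

\begin{proposition}\label{prop:sharp}
For $0\le i<g$ and $n\ge2$, the coefficient of $e_2^ge_1^{g-3+n-i}$ in $\int_{\oM_{g,n}}\lambda_i/\prod_j(1-x_j\psi_j)$ is
\[
\frac{(-1)^g}{(2g+1)\,(g-i)!}\ [\hbar^g]\Big(\sum_{h\ge1}\frac{(2h+1)\,|B_{2h}|}{2h\,(2h)!}\,\hbar^h\Big)^{g-i}\neq0,
\]
where $B_{2h}$ are the Bernoulli numbers. Hence this amplitude has length exactly $g$.
\end{proposition}

Corollary \ref{cor:hurwitz} gives the bound for simple and monotone Hurwitz numbers in all genera.

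\subsection{Limits of the vanishing}
Let $\Omega$ be a CohFT with flat unit on a finite-dimensional complex vector space $V$. For $v\in V$, define the symmetric polynomials
\[
A^v_{g,n}=\int_{\oM_{g,n}}\frac{\Omega_{g,n}(v^{\otimes n})}{\prod_i(1-x_i\psi_i)}.
\]

\begin{theorem}\label{thm:cohft}
\leavevmode
\begin{enumerate}
\item Suppose that $\Omega$ is semisimple. If it is a direct sum of rank one theories, then $\ell(A^v_{g,n})\le g$ for all $v,g,n$. Otherwise there is a vector $v$ for which $\ell(A^v_{0,n})$ is unbounded in $n$.
\item For any $\Omega$, if $\ell(A^v_{0,n})=0$ for all $v$ and $n$, then $\int_{\oM_{0,n}}\Omega_{0,n}(v^{\otimes n})=0$ for all $v$ and all $n\ge4$.
\end{enumerate}
\end{theorem}

So in the semisimple case the main theorem accounts for every CohFT that satisfies the bound. We do not know whether the necessary condition in (2) is sufficient for non-semisimple theories. For divisor classes pulled back from $\oM_g$ the answer is again complete.

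\begin{proposition}\label{prop:div}
Let $g\ge3$ and $\alpha\in H^2(\oM_g,\Q)$. The amplitudes of the pull-backs of $\alpha$ to $\oM_{g,n}$ have length at most $g$ for all $n$ if and only if $\alpha$ is a linear combination of
\[
\lambda_1,\qquad\delta_{\irr},\qquad\sum_{h=1}^{\lfloor g/2\rfloor}h(g-h)\,\delta_h.
\]
\end{proposition}

\subsection*{Structure of the paper}
Section \ref{sec:known} reviews earlier work and states the results that we use. Section \ref{sec:master} treats $n=2$, and Section \ref{sec:alln} proves Theorems \ref{thm:main} and \ref{thm:top} for all $n$. Section \ref{sec:top} computes the terms with $g$ factors for $\psi$- and $\lambda$-classes. Section \ref{sec:app} contains the applications. Section \ref{sec:other} proves Theorem \ref{thm:cohft} and Proposition \ref{prop:div}.

\section{Known results on the amplitudes}\label{sec:known}

\subsection{The Eynard--Mitsios theorem}
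The closest earlier result is the case $\Omega_{g,n}=1$ of Theorem \ref{thm:main}, proved in \cite{EM22}. That proof starts from the determinantal formula of the Airy system, which is specific to $\psi$-classes. The bound for integrals of $\kappa$- and $\psi$-classes can be deduced from it, because $\kappa$-classes are push-forwards of $\psi$-classes. Our argument does not use \cite{EM22}.

\subsection{The Liu--Xu identities}
Liu and Xu \cite[Corollary 3.2]{LX09} proved that $A_{g,n}(t,-t,x_N)$ has degree at most $2g$ in $t$. By Lemma \ref{lem:sym}, this is the restriction of the conjecture to $s=0$. Related tautological relations were found by Liu and Pandharipande \cite{LP11}.

We use a second identity from the same corollary of \cite{LX09}. If $g\geq 1$, $d_i\ge1$ and $\sum_{i=1}^m(d_i-1)=g-1$, then
\begin{equation}\label{eq:LX}
\sum_{j=0}^{2g}(-1)^j\langle\tau_{2g-j}\tau_j\tau_{d_1}\cdots\tau_{d_m}\rangle_g=\frac{(2g-1+m)!}{4^g(2g+1)!\prod_i(2d_i-1)!!}.
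\end{equation}
For $m=0$ this reads $2\langle\tau_0\tau_2\rangle_1-\langle\tau_1\tau_1\rangle_1=1/24$.

\subsection{The Faber--Pandharipande formula}
By \cite[Theorem 2]{FP00},
\begin{equation}\label{eq:FP}
1+\sum_{g\ge1}\sum_{i=0}^gz^{2g}k^i\int_{\oM_{g,1}}\psi_1^{2g-2+i}\lambda_{g-i}=\Big(\frac{z/2}{\sin(z/2)}\Big)^{k+1}.
\end{equation}

\subsection{The master relation}
Our geometric input is a relation conjectured by Blot, Lewa\'nski and Shadrin \cite{BLS24}, following Buryak and Shadrin \cite{BS24}. Blot, Sauvaget and Shadrin \cite{BSS25} proved it by localisation on spaces of relative maps to $\mathbb P^1$.

By Hain's formula \cite{H13}, $\lambda_h\DR_h$ is a homogeneous polynomial of degree $2h$ in its weights. For a non-empty set $I$ with $(h,|I|)\ne(0,1)$, put
\[
\Delta_h(x_I)=-e_1(x_I)\,\frac{\lambda_h\DR_h\big(x_I,-e_1(x_I)\big)}{1+e_1(x_I)\psi_\bullet}\in R^*(\oM_{h,|I|+1})[x_I],
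\]
where $\bullet$ is the last marking.

\begin{theorem}[\cite{BSS25}]\label{thm:master}
For $g\ge0$ and $n\ge1$, the polynomial
\[
\Xi_{g,n}=\sum_{\{I_1,\dots,I_k\}}\ \sum_{g_0+\dots+g_k=g}\xi_*\Big(\prod_{j=1}^k\frac1{1-e_1(x_{I_j})\psi_j}\otimes\bigotimes_{j=1}^k\Delta_{g_j}(x_{I_j})\Big),
\]
with coefficients in $R^*(\oM_{g,n+2})$, has total degree at most $2g$ in $x_1,\dots,x_n$.
\end{theorem}

The outer sum is over set partitions of $\{1,\dots,n\}$. The first tensor factor lives on the \emph{root} $\oM_{g_0,k+2}$, which carries two extra markings $p$ and $q$. The map $\xi$ glues the $j$-th marking of the root to the marking $\bullet$ of the $j$-th factor. If $g_j=0$ and $I_j=\{i\}$, that factor is omitted and the $j$-th marking of the root is labelled $i$. This is \cite[Theorem 2.1]{BSS25} with $m=2$ and $x_i=-a_i/u$. We need only $n=1$ and $n=2$.

\section{Structure imposed by the master relation}\label{sec:master}

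\subsection{Elementary symmetric functions}
The length is an ordinary degree in the coordinates \eqref{eq:st}.

\begin{lemma}\label{lem:sym}
Let $n\ge2$, and let $P\in K[x_1,\dots,x_n]$ be a non-zero symmetric polynomial of length $\ell$. Then $\deg_tP=2\ell$. The coefficient of $t^{2\ell}$ is obtained from the terms with $\ell$ factors by substituting $-e_{k-2}(x_N)$ for $e_k$, for all $k\ge2$. This substitution is injective on such terms.
\end{lemma}

\begin{proof}
We have
\[
\prod_{i=1}^n(1+x_iw)=\Big(1+sw+\big(\tfrac{s^2}4-t^2\big)w^2\Big)\prod_{i\in N}(1+x_iw).
\]
Hence $e_1$ does not depend on $t$, and neither does $e_k+t^2e_{k-2}(x_N)$ for $k\ge2$. This gives $\deg_tP\le2\ell$ and the stated coefficient.

The polynomials $e_1=s+e_1(x_N)$ and $e_1(x_N),\dots,e_{n-2}(x_N)$ are algebraically independent over $K$. So the substitution amounts to a renaming of variables together with $e_2\mapsto-1$. This is injective on polynomials that are homogeneous of degree $\ell$ in $e_2,\dots,e_n$.
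\end{proof}

Since $\partial_t=\partial_{x_1}-\partial_{x_2}$, we obtain
\begin{equation}\label{eq:diff}
\ell(P)\le g\iff(\partial_{x_1}-\partial_{x_2})^{2g+1}P=0.
\end{equation}

\subsection{String and dilaton equations}
Fix a multiplicative functional $\phi$. Write $x=x_1$, $y=x_2$ and $\theta=\hbar\,\partial_\hbar$, and introduce the series
\begin{gather*}
a(x)=\sum_{g\ge1}\hbar^gA^\phi_{g,1}(x),\qquad b(x,y)=\sum_{g\ge1}\hbar^gA^\phi_{g,2}(x,y),\qquad W(x,y)=1+s\,b(x,y),\\
D(x)=1+\sum_{g\ge1}\hbar^g\phi\big(\Delta_g(x)\big),\qquad D(x,y)=\sum_{g\ge0}\hbar^g\phi\big(\Delta_g(x,y)\big).
\end{gather*}
Here $s=x+y$, so that $W(x,0)=1+x\,b(x,0)$.

Let $\cF$ be the ring of series $\sum_g\hbar^gf_g$ in which $f_g\in K[x,y]$ has total degree at most $2g$. Let $\cG\supset\cF$ be the ring defined by the weaker condition $\deg_tf_g\le2g$. Our aim is to show that $W\in\cG$.

\begin{lemma}\label{lem:three}
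The following series belong to $\cF$:
\begin{align}
U&=W(x,0)\,D(x),\label{eq:U}\\
U'&=\theta b(x,0)\cdot D(x),\label{eq:U'}\\
P&=(1+2\theta)W(x,y)\cdot D(x)D(y)+2s\,\theta a(s)\cdot D(x,y).\label{eq:P}
\end{align}
\end{lemma}

\begin{proof}
The $\hbar^0$-coefficients are $1$, $0$ and $1$. Let $g\ge1$, and let $\pi_p,\pi_q$ be the maps forgetting $p,q$. By Theorem \ref{thm:master}, the polynomials
\[
\phi\big(\pi_{q*}\Xi_{g,1}\big),\qquad\phi\big(\pi_{q*}(\psi_q\Xi_{g,1})\big),\qquad\phi\big(\pi_{p*}\pi_{q*}(\psi_q\Xi_{g,2})\big)
\]
have degree at most $2g$. We show that they are the $\hbar^g$-coefficients of $U$, $2U'$ and $P$.

Both $p$ and $q$ lie on the root, so the push-forwards are computed there. For $\pi\colon\oM_{h,m+1}\to\oM_{h,m}$, the string and dilaton equations hold as identities of classes:
\[
\pi_*\prod_{j=1}^m\frac1{1-w_j\psi_j}=\frac{w_1+\dots+w_m}{\prod_j(1-w_j\psi_j)},\qquad
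\pi_*\frac{\psi_{m+1}}{\prod_{j=1}^m(1-w_j\psi_j)}=\frac{2h-2+m}{\prod_j(1-w_j\psi_j)}.
\]
A root $\oM_{0,3}$ needs separate treatment. On it $\psi_q=0$. Forgetting $p$ or $q$ contracts it. The two adjacent components are then glued to each other, or the remaining marking takes the place of the node.

By multiplicativity, each tree therefore contributes the product of the values of $\phi$ on its factors $\Delta_{g_j}$, times the following weight of the root:
\[
\begin{array}{l|c|c}
 & \text{root of genus }h\ge1 & \text{root of genus }0\\ \hline
\text{first polynomial} & x\,A^\phi_{h,2}(x,0) & 1\\
\text{second polynomial} & 2h\,A^\phi_{h,2}(x,0) & 0\\
\text{third, partition }\{\{1\},\{2\}\} & (2h+1)\,s\,A^\phi_{h,2}(x,y) & 1\\
\text{third, partition }\{\{1,2\}\} & 2h\,s\,A^\phi_{h,1}(s) & 0
\end{array}
\]
Summing over the genera of all vertices gives the three series.
\end{proof}

\subsection{The case of one variable}
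Write $\gamma_g=\gamma_g(x_\emptyset)=\phi(\lambda_g\DR_g(1,-1))$ for $g\ge1$.

\begin{proposition}\label{prop:one}
We have
\[
D(x)=\exp\Big(-\sum_{g\ge1}\gamma_g\,\hbar^gx^{2g+1}\Big),\qquad[\hbar^gx^{2g+1}]\log W(x,0)=\gamma_g.
\]
\end{proposition}

\begin{proof}
Since $U\in\cF$ has $\hbar^0$-coefficient $1$, both $U^{-1}$ and $\log U$ lie in $\cF$. By \eqref{eq:U} and \eqref{eq:U'},
\[
\theta\log W(x,0)=x\,U'U^{-1}\in x\cF.
\]
Hence the $\hbar^g$-coefficient of $\log D=\log U-\log W(x,0)$ has degree at most $2g+1$.

On the other hand, $\phi(\Delta_g(x))=-\gamma_gx^{2g+1}+O(x^{2g+2})$. A product of $k\ge2$ such terms of total genus $g$ is $O(x^{2g+k})$. So the same coefficient of $\log D$ is $-\gamma_gx^{2g+1}+O(x^{2g+2})$, which proves the first formula. The second follows because $\log U\in\cF$.
\end{proof}

\begin{remark}
The first formula is a commutative counterpart of known identities for $\lambda_g\DR_g(1,-1)$ in terms of chains of curves \cite{BSSZ15,BS24}. For $\Omega_{g,n}=1$ it gives $D(x)^{-1}=e^{\hbar x^3/24}$, the usual prefactor of the $n$-point functions.
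\end{remark}

\subsection{The case of two variables}
The map
\[
\tp\colon\cG\to K[s][[\hbar]],\qquad\sum_g\hbar^gf_g\mapsto\sum_g\hbar^g\,[t^{2g}]f_g,
\]
is a ring homomorphism.

\begin{proposition}\label{prop:two}
The series $(D(x)D(y))^{-1}$ and $W(x,y)$ belong to $\cG$, and
\[
(1+2\theta)\tp W=e^{sE},\qquad E=\sum_{g\ge1}(2g+1)\gamma_g\hbar^g.
\]
\end{proposition}

\begin{proof}
The odd powers of $t$ cancel in $x^{2g+1}+y^{2g+1}$, which equals $(2g+1)s\,t^{2g}$ plus terms of lower degree in $t$. By Proposition \ref{prop:one}, $(D(x)D(y))^{-1}$ therefore lies in $\cG$, and its image under $\tp$ is $e^{sE}$.

Next, $\Delta_g(x,y)$ is a polynomial of degree $2g$ in $x,y$ multiplied by a polynomial in $s$. Hence $D(x,y)\in\cG$. The series $\theta a(s)$ is independent of $t$ and divisible by $\hbar$, so it lies in $\cG$ and is killed by $\tp$.

Now rewrite \eqref{eq:P} as
\[
(1+2\theta)W=\big(D(x)D(y)\big)^{-1}\big(P-2s\,\theta a(s)\,D(x,y)\big).
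\]
The right-hand side lies in $\cG$. Hence $W\in\cG$ and $(1+2\theta)\tp W=e^{sE}\tp P$. Since $P\in\cF$, the series $\tp P$ does not depend on $s$. At $s=0$ we have $W=1$, so $\tp P=1$.
\end{proof}

This explains the vanishing geometrically. Besides the remainder $P$, the variable $t$ enters in two ways. One is the cycle $\lambda_g\DR_g$, which has degree $2g$ in its weights. The other is the exponential $D(x)D(y)$, in which the terms of degree $2g+1$ in $t$ cancel.

\section{Proof of the main theorem for all $n$}\label{sec:alln}

Theorem \ref{thm:main} is trivial for $n=1$. For $n\ge2$, we absorb the markings in $N$ into the functional. This is where we use that the coefficient ring is arbitrary.

\subsection{Translating the functional}
Let $K'=K[x_N][\eta_3,\dots,\eta_n]/(\eta_3^2,\dots,\eta_n^2)$ and $\eta_I=\prod_{i\in I}\eta_i$. Let $\pi_I$ forget a set $I$ of additional markings, and define
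\[
\tilde\phi(\alpha)=\sum_{I\subset N}\eta_I\,\phi\big(\pi_I^*\alpha\cdot\Psi_I\big).
\]
The standard identity
\[
\pi_I^*\xi_*(\alpha\otimes\beta)=\sum_{I'\sqcup I''=I}\xi_*(\pi_{I'}^*\alpha\otimes\pi_{I''}^*\beta)
\]
shows that $\tilde\phi$ is a multiplicative functional with values in $K'$. We mark its series with a tilde. Pulling back a double ramification cycle adds markings of weight $0$, so $\tilde\gamma_g=\sum_I\eta_I\gamma_g(x_I)$.

Put
\[
\bA_g(x,y)=\sum_{I\subset N}\eta_I\,A^\phi_{g,2+|I|}(x,y,x_I),\qquad u=\bA_0(0,0)=\sum_{I}\eta_I\gamma_0(x_I),
\]
omitting $I=\emptyset$ when $g=0$. The next lemma is the ancestor--descendant relation of Kontsevich and Manin \cite{KM98}. We include a proof in our setting.

\begin{lemma}\label{lem:KM}
We have $1+s\bA_0(x,y)=e^{su}$, and $\bA_g(x,y)=e^{su}A^{\tilde\phi}_{g,2}(x,y)$ for $g\ge1$.
\end{lemma}

\begin{proof}
Let $S(x)=1+x\bA_0(x,0)$. On $\oM_{0,2+|I|}$, for $\emptyset\ne J\subsetneq I$, let $\delta_J$ be the divisor separating $\{1\}\cup J$ from the other markings. For each $j\in I$ we have $\psi_1=\sum_{J\not\ni j}\delta_J$ and $\psi_2=\sum_{J\ni j}\delta_J$. Therefore
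\[
|I|\,\psi_1=\sum_J|I\setminus J|\,\delta_J,\qquad\psi_1+\psi_2=\sum_J\delta_J.
\]

Let $\nu$ be the derivation of $K'$ that multiplies $\eta_I$ by $|I|$. The first relation and multiplicativity give
\[
\nu\bA_0(x,0)=\nu u+x\bA_0(x,0)\,\nu u.
\]
Thus $\nu\log S=x\,\nu u$, and so $S(x)=e^{xu}$. The second relation, combined with
\[
\frac{x+y}{(1-x\psi_1)(1-y\psi_2)}=\frac x{1-x\psi_1}+\frac y{1-y\psi_2}+\frac{xy(\psi_1+\psi_2)}{(1-x\psi_1)(1-y\psi_2)},
\]
gives $1+s\bA_0(x,y)=S(x)S(y)=e^{su}$.

Now let $g\ge1$, and write $\bar\psi_i=\pi_I^*\psi_i$ on $\oM_{g,2+|I|}$. The difference $\psi_1-\bar\psi_1$ is the sum, over $\emptyset\ne J\subset I$, of the divisors on which $\{1\}\cup J$ lies on a rational tail. On such a divisor, $\psi_1$ comes from the tail. The class $\bar\psi_1$ comes from the other component, where the node takes the place of the marking $1$, and so do $\psi_2$ and $\bar\psi_2$. The identity
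\[
\frac1{1-x\psi_1}=\frac1{1-x\bar\psi_1}+\frac{x(\psi_1-\bar\psi_1)}{(1-x\psi_1)(1-x\bar\psi_1)}
\]
then shows that $\bA_g$ is $S(x)$ times the same series with $\psi_1$ replaced by $\bar\psi_1$. Repeating this at the second marking gives $\bA_g=S(x)S(y)A^{\tilde\phi}_{g,2}$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:top}}
By Lemma \ref{lem:KM},
\[
1+s\sum_{g\ge0}\hbar^g\bA_g(x,y)=e^{su}\,\tilde W(x,y).
\]
By Proposition \ref{prop:two} applied to $\tilde\phi$, the right-hand side lies in the ring $\cG$ formed over $K'$. Since $s$ is not a zero divisor, $\deg_t\bA_g\le2g$. The coefficient of $\eta_N$ in $\bA_g$ is $A^\phi_{g,n}$, so Lemma \ref{lem:sym} gives Theorem \ref{thm:main}.

Applying $(1+2\theta)\tp$ to the same equation gives
\begin{equation}\label{eq:gen}
1+s\sum_{g,I}(2g+1)\hbar^g\eta_I\,L^\phi_{g,2+|I|}(s;x_I)=e^{s\bE},\qquad\bE=\sum_{h,I}(2h+1)\hbar^h\eta_I\,\gamma_h(x_I).
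\end{equation}
The coefficient of $\hbar^g\eta_N$ in \eqref{eq:gen} is Theorem \ref{thm:top}.\qed

\section{The terms with exactly $g$ factors}\label{sec:top}

\subsection{The case of $\psi$-classes}
\begin{proof}[Proof of Theorem \ref{thm:psi}]
We first compute the part of $L_{g,n}$ made of monomials divisible by $\prod_{i\in N}x_i$. All series in \eqref{eq:gen} have coefficients in the ring $\bigoplus_I\eta_I\Q[x_I]$. Let $\rho$ be the projection of this ring that discards the monomials $\eta_I\prod_{i\in I}x_i^{d_i}$ in which some $d_i=0$. It is a ring homomorphism.

The polynomial $\gamma_0(x_I)$ has degree $|I|-1$, so $\rho(u)=0$. For $g\ge1$, Theorem \ref{thm:top} at $s=0$ gives
\[
\gamma_g(x_I)=[t^{2g}]\,A_{g,2+|I|}(t,-t,x_I).
\]
The coefficients of this polynomial that survive $\rho$ are given by \eqref{eq:LX}. With $Y(w)=1-\sum_{i\in N}\eta_ix_if(x_iw)$, we have
\[
Y^{-2g}=\sum_{I\subset N}\frac{(2g-1+|I|)!}{(2g-1)!}\,\eta_I\prod_{i\in I}x_if(x_iw),
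\]
and therefore
\[
\rho(\bE)=\sum_{g\ge1}\frac{\hbar^g}{4^g\,2g}\,[w^{g-1}]\,Y(w)^{-2g}.
\]

By Lagrange inversion, $\rho(\bE)=w(\hbar)/2$, where $w(\hbar)$ solves $w=\frac\hbar4Y(w)^{-2}$. A second application of Lagrange inversion gives, for $g\geq1$,
\[
[\hbar^g]\,e^{s\rho(\bE)}=\frac{s}{4^g\,2g}\,[w^{g-1}]\,e^{sw/2}Y(w)^{-2g}.
\]
By \eqref{eq:gen}, the part of $L_{g,n}$ divisible by $\prod_{i\in N}x_i$ is thus
\[
\frac{(2g-1+|N|)!}{4^g(2g+1)!}\,[w^{g-1}]\,e^{sw/2}\prod_{i\in N}x_if(x_iw).
\]

This is the term $I=N$ in the theorem. Any other term has degree less than $|N\setminus I|$ in the variables $x_{N\setminus I}$, so it contains no monomial divisible by $\prod_{i\in N}x_i$. The two sides of the theorem therefore have the same divisible part. In particular they agree for $n=2$.

For $n>2$, setting $x_n=0$ turns each side into $e_1$ times the same side for $n-1$. For the left side this is the string equation, and for the right side it is immediate. By induction and symmetry, the difference of the two sides is divisible by $\prod_{i\in N}x_i$. Hence it is zero.
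\end{proof}

\begin{remark}
For $g=n=3$ the theorem gives
\[
24^3\,3!\,L_{3,3}=\tfrac9{35}\big(15e_1^3+45e_1^2x_3-15e_1x_3^2+3x_3^3\big).
\]
So in $24^3\,3!\,A_{3,3}$ the terms $e_2^3e_1^3$, $e_3e_2^2e_1^2$, $e_3^2e_2e_1$ and $e_3^3$ have coefficients $-\frac{27}7$, $-\frac{81}7$, $\frac{27}7$ and $-\frac{27}{35}$. This agrees with \cite[Appendix A]{EL23}.
\end{remark}

\subsection{The case of $\lambda$-classes}
\begin{proof}[Proof of Proposition \ref{prop:sharp}]
The total Chern class $\Omega_{g,n}=\sum_iv^i\lambda_i$ defines a multiplicative functional with values in $\Q[v]$. For it, the string equation gives $W(x,0)=1+x^2a(x)$. Use \eqref{eq:FP} with $z^2=\hbar vx^2$ and $k=x/v$ to get
\[
\log W(x,0)=\Big(1+\frac xv\Big)\sum_{h\ge1}\frac{|B_{2h}|}{2h\,(2h)!}\,(\hbar vx^2)^h.
\]
By Proposition \ref{prop:one}, $\gamma_h=v^{h-1}|B_{2h}|/(2h\,(2h)!)$.

In Theorem \ref{thm:top} with $n=2$, the $k$-th summand is proportional to $s^{k-1}v^{g-k}$. Taking $k=g-i$ and applying Lemma \ref{lem:sym} gives the formula for $n=2$. It is non-zero because $1\le g-i\le g$ and the series has positive coefficients.

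Finally, $\lambda_i$ is pulled back under forgetful maps, so $A^\phi_{g,n+1}|_{x_{n+1}=0}=e_1A^\phi_{g,n}$. Hence the coefficient does not depend on $n$.
\end{proof}

\begin{remark}
For $g=3$ and $i=1,2$, the coefficients multiplied by $24^3\,3!$ are $-\frac{18}7$ and $-\frac{16}{35}$. These are the values found by computer in \cite[Section 7]{EL23}.
\end{remark}

\section{Application: Hodge integrals and Hurwitz numbers}\label{sec:app}

\subsection{Hodge classes and the Torelli map}
\begin{proof}[Proof of Corollary \ref{cor:hodge}]
The product maps $\Sat_{g_1}\times\Sat_{g_2}\to\Sat_{g_1+g_2}$ make $H=\bigoplus_{g\ge0}H_{\mathrm{even}}(\Sat_g,\Q)$ a commutative algebra. The map $\Tor$ sends a stable curve to the Jacobian of its normalisation. It therefore turns gluing at a separating node into the product of abelian varieties.

Let $\mathbb E$ be the Hodge bundle. Each class $\alpha$ among $\mathrm{ch}_k(\mathbb E)$, $\kappa_k$ and $\delta_{\irr}$, with $k\geq1$, satisfies $\xi^*\alpha=\alpha\otimes1+1\otimes\alpha$. Hence, for formal variables $r,p_k,q_k$, the class
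\[
\Omega_{g,n}=\exp\Big(r\,\delta_{\irr}+\sum_{k\ge1}p_k\,\mathrm{ch}_k(\mathbb E)+\sum_{k\ge1}q_k\kappa_k\Big)
\]
satisfies $\xi^*\Omega=\Omega\otimes\Omega$. By the projection formula,
\[
\phi(\alpha)=\Tor_*\big(\Omega_{g,n}\,\alpha\cap[\oM_{g,n}]\big)
\]
is a multiplicative functional with values in $H[r,p_1,q_1,p_2,q_2,\dots]$.

Apply Theorem \ref{thm:main} and extract coefficients of monomials in $r,p_k,q_k$. This gives the first statement, because each $\lambda_i$ is a polynomial in the $\mathrm{ch}_k(\mathbb E)$. The second statement is its component in $H_0$.
\end{proof}

\subsection{Simple and monotone Hurwitz numbers}
Up to explicit prefactors, the simple Hurwitz numbers of genus $g$ with profile $\mu=(\mu_1,\dots,\mu_n)$ are the values of the polynomial \cite{ELSV01}
\[
H_{g,n}(\mu)=\int_{\oM_{g,n}}\frac{1-\lambda_1+\dots+(-1)^g\lambda_g}{\prod_i(1-\mu_i\psi_i)}.
\]
In the same way, the monotone Hurwitz numbers are given by \cite{ALS16,DK17}
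\[
H^\le_{g,n}(\mu)=\sum_{d_1,\dots,d_n}\int_{\oM_{g,n}}\Omega^\le\prod_i\psi_i^{d_i}\,\frac{(2\mu_i+2d_i-1)!!}{(2\mu_i-1)!!},
\]
where $\Omega^\le$ is the exponential of a linear combination of $\kappa$-classes. For $H^\le_{g,n}$, the bound below was observed in genus $0$ and $1$ in \cite[Section 7]{EL23}.

\begin{corollary}\label{cor:hurwitz}
As symmetric polynomials in $\mu$, both $H_{g,n}$ and $H^\le_{g,n}$ have length at most $g$.
\end{corollary}

\begin{proof}
For $H_{g,n}$ this is Corollary \ref{cor:hodge}. For $H^\le_{g,n}$ we may assume $n\geq2$. Let $T$ be the linear map
\[
x^d\mapsto(2\mu+1)(2\mu+3)\cdots(2\mu+2d-1).
\]
Then $H^\le_{g,n}=T^{\otimes n}A$, where $A$ is the amplitude of $\Omega^\le$. A direct computation gives $T\partial_x=\frac12(1-e^{-\partial_\mu})T$.

By Corollary \ref{cor:hodge} and \eqref{eq:diff}, the operator $(e^{-\partial_{\mu_2}}-e^{-\partial_{\mu_1}})^{2g+1}$ therefore kills $H^\le_{g,n}$. This operator is $(\partial_{\mu_1}-\partial_{\mu_2})^{2g+1}$ times a power series in the derivatives with constant term $1$. Such a series is invertible on polynomials, so \eqref{eq:diff} gives the claim.
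\end{proof}

\section{Behaviour of other cohomological classes}\label{sec:other}

\subsection{Semisimple cohomological field theories}
\begin{proof}[Proof of Theorem \ref{thm:cohft}(1)]
Let $\epsilon_i$ be the orthonormal basis of rescaled idempotents, and let $\omega$ be the degree zero part of $\Omega$. Then $\omega_{0,m}(\epsilon_{i_1},\dots,\epsilon_{i_m})$ is non-zero exactly when all the indices are equal.

If $\Omega$ is a direct sum of rank one theories and $v=\sum_iv_i\epsilon_i$, then
\[
\Omega_{g,n}(v^{\otimes n})=\sum_iv_i^n\,\Omega_{g,n}(\epsilon_i^{\otimes n}).
\]
Theorem \ref{thm:main} applies to each summand.

In general we use Teleman's classification \cite{T12}, in the form given in \cite{PPZ15}. There is a matrix series $M(z)=1+M_1z+\cdots$ with $M(z)M(-z)^T=1$ such that $\Omega$ is a sum over stable graphs. The vertices carry $\omega$ multiplied by series in $\kappa$-classes with constant term $1$, the legs carry $M(\psi)$, and the edges carry
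\[
\frac{1-M(\psi)M(\psi')^T}{\psi+\psi'}.
\]
If $M$ is diagonal, then $\Omega$ is a direct sum of rank one theories. Otherwise, let $k$ be minimal with $M_k$ not diagonal, and choose $i\ne j$ with $r=(M_k)_{ij}\ne0$. Then $(M_k)_{ji}=(-1)^{k+1}r$. So the $(i,j)$ entry of the edge term starts with
\[
-r\sum_{a+b=k-1}\psi^a(-\psi')^b.
\]
Every off-diagonal entry, on a leg or on an edge, raises the codimension by at least $k$.

Take $v=\alpha\epsilon_i+\beta\epsilon_j$, and let $n=n_1+n_2$ with $n_1,n_2\ge k+2$ and $n-3-k$ even. We compute the coefficient of $\alpha^{n_1}\beta^{n_2}t^{n-3-k}$ in $A^v_{0,n}(t,-t,0,\dots,0)$. Only the codimension $k$ part of $\Omega_{0,n}$ contributes.

Both idempotents occur on the legs, so a contributing graph must use an off-diagonal entry. That entry already accounts for the whole codimension. It cannot lie on a leg, since the graph would then have one vertex and $n-1$ legs with the same idempotent. So the graph has one edge, which separates the $n_1$ legs carrying $\epsilon_i$ from the $n_2$ legs carrying $\epsilon_j$. Both vertices have dimension greater than $k-1$, so each must carry one of the markings $1,2$.

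Suppose that the marking $1$ is on the first vertex. There are $\binom{n-2}{n_1-1}$ such graphs. Up to a common non-zero constant, each contributes
\[
\sum_{a+b=k-1}(-1)^b\binom{n_1-2}a\binom{n_2-2}b\,t^{n_1-2-a}(-t)^{n_2-2-b}=(-1)^{n_2}\binom{n-4}{k-1}t^{n-3-k}.
\]
Exchanging the markings $1$ and $2$ replaces $t$ by $-t$, so the remaining graphs contribute the same amount.

Thus, for infinitely many $n$, the coefficient of $t^{n-3-k}$ is a non-zero polynomial in $(\alpha,\beta)$. Choose $(\alpha,\beta)\in\mathbb C^2$ outside the zero sets of these countably many polynomials. Lemma \ref{lem:sym} then gives $\ell(A^v_{0,n})\ge(n-3-k)/2$ for all these $n$.
\end{proof}

\subsection{Arbitrary cohomological field theories}
\begin{proof}[Proof of Theorem \ref{thm:cohft}(2)]
Let $\mathbf 1$ be the unit and $F_n(v)=\int\Omega_{0,n}(v^{\otimes n})$. Consider the part of $[c^2]\,A^{v+c\mathbf 1}_{0,n+2}$ that is quadratic in the $x_i$. By the unit axiom it equals
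\[
F_n(v)\sum_{i<j}\pi_{\{i,j\}*}\sum_{a\le b}x_ax_b\,\psi_a\psi_b,
\]
where each push-forward to $\oM_{0,n}$ is a number.

We evaluate these numbers by the string and dilaton equations. The class $\psi_a^2$ pushes forward to $1$ if $a$ is kept, and to $n-2$ if $a$ is forgotten. For $a\ne b$, the class $\psi_a\psi_b$ pushes forward to $2$, $n-1$ or $(n-1)(n-2)$, according as none, one or both of $a,b$ are forgotten. The sum over $i<j$ is therefore
\[
\frac{(n+1)(3n-4)}2\sum_ax_a^2+(n-1)(4n-2)\,e_2=\frac{(n+1)(3n-4)}2\,e_1^2+(n-2)(n-3)\,e_2.
\]
By hypothesis the coefficient of $e_2$ vanishes, so $(n-2)(n-3)F_n(v)=0$.
\end{proof}

\subsection{Divisor classes}
\begin{proof}[Proof of Proposition \ref{prop:div}]
The classes $\lambda_1,\delta_{\irr},\delta_1,\dots,\delta_{\lfloor g/2\rfloor}$ form a basis of $H^2(\oM_g,\Q)$ \cite{AC98}. The first two satisfy the bound by Corollary \ref{cor:hodge}. We may therefore take $\alpha=\sum_hd_h\delta_h$ and $n\geq2$, and we set $d_{g-h}=d_h$. The amplitude of $\alpha$ is
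\[
\frac12\sum_{h=1}^{g-1}\ \sum_{I\sqcup J=\{1,\dots,n\}}d_h\,A_{h,|I|+1}(x_I,0)\,A_{g-h,|J|+1}(x_J,0).
\]
The terms in which $1$ and $2$ lie in the same set have degree at most $2g-2$ in $t$, by Theorem \ref{thm:main} and Lemma \ref{lem:sym}. With the notation of Section \ref{sec:alln} for $\Omega_{g,n}=1$, the other terms add up to
\[
Z=[\eta_N]\sum_{h=1}^{g-1}d_h\,\bA_h(x,0)\,\bA_{g-h}(y,0).
\]
So the bound holds if and only if $\deg_tZ\le2g$.

Suppose that $d_h=h(g-h)$. By Lemma \ref{lem:KM} and \eqref{eq:U'},
\[
Z=[\hbar^g\eta_N]\ e^{su}\,\frac{\tilde U'(x)\,\tilde U'(y)}{\tilde D(x)\tilde D(y)}.
\]
This series lies in $\cG$ by Lemma \ref{lem:three} and Proposition \ref{prop:two}, so the bound holds.

Conversely, suppose that the bound holds for $n=2$. Since $A_{h,2}(x,0)=x^{3h-1}/(24^hh!)$, we have
\[
Z=24^{-g}x^2y^2F(x^3,y^3),\qquad F(X,Y)=\sum_{h=1}^{g-1}\frac{d_h}{h!\,(g-h)!}\,X^{h-1}Y^{g-h-1}.
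\]
The polynomial $Z$ is homogeneous of degree $3g-2$, so $\deg_tZ\le2g$ means that $s^{g-2}$ divides $Z$. Factoring $F$ into linear forms shows that $(X+Y)^{g-2}$ then divides $F$. As $F$ has degree $g-2$, it is a scalar multiple of $(X+Y)^{g-2}$. Hence $d_h$ is proportional to $h(g-h)$.
\end{proof}

\begin{remark}
For $g\ge4$, the bound thus fails for $\delta_1$ and for the pull-back of $\kappa_1=12\lambda_1-\delta_{\irr}-\sum_h\delta_h$ from $\oM_g$. It holds for the class $\kappa_1$ of $\oM_{g,n}$, by Corollary \ref{cor:hodge}.
\end{remark}

\end{document}
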